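\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\G}{{\sf G}}
\newcommand{\wG}{\widehat{\sf G}}
\newcommand{\m}{{\sf m}}
\newcommand{\wm}{\widehat{\sf m}}
\newcommand{\e}{{\sf e}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathscr F}
\newcommand{\BB}{\mathscr B^2}
\newcommand{\Op}{{\sf Op}}
\newcommand{\Sch}{{\sf Sch}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unitarity and spectra for the pseudo-differential calculus\\ on type I groups: simpler proofs}
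\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a second countable unimodular group $\G$ of type I, M\u antoiu and Ruzhansky proved that every $\tau$-quantization maps the square integrable operator-valued symbols unitarily onto the Hilbert--Schmidt operators on $L^2(\G)$, taking Wigner transforms to rank-one operators. For amenable $\G$ they also proved that the spectrum in a covariant family depends only on the quasi-orbit. We give simpler proofs of both theorems. In the first, $\tau$ is only a unitary factor and enters no change of variables. The second uses neither morphisms of crossed products nor amenability.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------

Fix a second countable, unimodular, type I locally compact group $\G$, with Haar measure $\m$ and Plancherel measure $\wm$ on its dual $\wG$, and fix a measurable map $\tau:\G\to\G$. To an operator-valued symbol $a$ on $\G\times\wG$, M\u antoiu and Ruzhansky \cite{MR} attach the operator given formally by
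\begin{equation}\label{formal}
[\Op^\tau(a)u](x)=\int_\G\int_{\wG}{\rm Tr}_\xi\Big[\xi(y^{-1}x)\,a\big(x\tau(y^{-1}x)^{-1},\xi\big)\Big]u(y)\,d\wm(\xi)\,d\m(y)\,.
\end{equation}
Their rigorous definition goes through a Weyl system and is recalled in Section \ref{quant}. The case $\tau(\cdot)=\e$ is the Kohn--Nirenberg rule, proposed for groups in \cite{Ta} and developed for compact and graded Lie groups in \cite{RT,FR}.

\medskip
No result of \cite{MR} is labelled as the main one. We take it to be the unitarity theorem \cite[Th.~3.8]{MR}, on which the calculus is built. We also treat the principal application, the spectral theorem \cite[Th.~7.20]{MR}; the numbers refer to the arXiv version. Both are proved here in full, and only definitions are taken from \cite{MR}. We describe the two arguments and their origins in turn.

\medskip
1. The proof of unitarity in \cite{MR}, like those of its twisted and non-unimodular extensions \cite{BM,MS}, combines Plancherel's theorem with a $\tau$-dependent change of variables in $\G\times\G$. In \cite{MR} this is
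\begin{equation}\label{shear}
(x,y)\mapsto\big(x\tau(y^{-1}x)^{-1},\,y^{-1}x\big)\,.
\end{equation}
One inverts this map, checks that it preserves $\m\otimes\m$, and rewrites the Wigner transform in terms of it. These steps can be omitted. The parameter appears in the Weyl system only as the unitary factor $\xi(\tau(x))$, which does not affect Hilbert--Schmidt norms. Without that factor the Wigner transform of $(u,v)$ is
\begin{equation}\label{rih}
\xi(x)^*\,v(x)\,\widehat u(\xi)^*,
\end{equation}
an elementary tensor times another unitary factor. So the Wigner transforms of pairs of basis vectors form an orthonormal basis, and the matrix entries of $\Op^\tau(a)$ are the coordinates of $a$ in it.

The two ideas used here come from time-frequency analysis. The expression \eqref{rih} is the Rihaczek distribution, and on $\mathbb R^n$ it is classical that multiplying the ambiguity function by a kernel of modulus one preserves Moyal's identity. The closest work is that of Turunen \cite{Tu}, who builds time-frequency transforms on compact groups, and then on locally compact ones, from \eqref{rih} and an operator-valued kernel. We apply this point of view with the kernel $\xi(\tau(x))$. The earlier proofs of unitarity were not long, and the gain here is modest: it is the removal of \eqref{shear} and of every computation involving $\tau$. Plancherel's theorem is quoted, as in all those proofs, since the definition of $\Op^\tau$ already requires it.

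\medskip
2. The gain is larger for the spectral theorem. The proof in \cite{MR} factors each representation through the crossed product over a quasi-orbit. It needs the functoriality of crossed products, the injectivity of an induced morphism, the equivalence up to multiplicity of the Schr\"odinger and regular representations, and the faithfulness of the latter for amenable groups. M\u antoiu \cite{Ma} later obtained such a result for $\sigma$-compact groupoids without amenability, using reduced groupoid $C^*$-algebras and Hilbert modules. We replace these tools by one observation: the parameters at which the resolvent exists and obeys a given bound form a closed invariant set.

This is a version of the classical strong continuity argument for self-adjoint families; see \cite{BT} for normal operators on unimodular groups. To dispense with normality we bound both an operator and its adjoint from below, a standard device in the theory of limit operators \cite{Li}. For discrete groups, non-self-adjoint families were treated by limit operators in \cite{BLLS}.

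\medskip
In short, the note contains:
\begin{itemize}
\item a proof of all three parts of the unitarity theorem, for every measurable $\tau$, from a single identity (Proposition \ref{tensor} and Theorem \ref{unitary});
\item an elementary proof of all three parts of the spectral theorem, for every symbol in the enveloping $C^*$-algebra and without amenability (Proposition \ref{family} and Theorem \ref{spectra}).
\end{itemize}

%--------------------------------------------------------------------
\section{Framework}
%--------------------------------------------------------------------

This section fixes the notation and lists the standard facts that will be used.

\subsection{Operators and fields of operators}

Scalar products are linear in the first variable. For vectors $u,v$ in a separable Hilbert space $\Hi$ we set $\Lambda_{u,v}w:=\ip wu v$. If $(e_j)$ is an orthonormal basis, the Hilbert--Schmidt operators $T\in\mathbb B^2(\Hi)$ correspond bijectively to the square summable matrices $(\ip{Te_j}{e_k})_{j,k}$, and the norm of $\mathbb B^2(\Hi)$ is the $\ell^2$-norm of the matrix. Every trace-class operator has a {\it Schmidt expansion} $\sum_n\lambda_n\Lambda_{u_n,v_n}$, with $(u_n)$ and $(v_n)$ orthonormal and $\sum_n|\lambda_n|<\infty$; see \cite[Sect.~VI.5, VI.6]{RS}.

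\medskip
We fix a measurable field of irreducible representations $\xi:\G\to\mathbb U(\Hi_\xi)$, one from each class in $\wG$. With $\Gamma:=\G\times\wG$ and $\widehat\Gamma:=\wG\times\G$, put
$$
\BB(\wG):=\int^\oplus_{\wG}\mathbb B^2(\Hi_\xi)\,d\wm(\xi)\,,
$$
$$
\BB(\Gamma):=L^2(\G)\otimes\BB(\wG)\,,\qquad\BB(\widehat\Gamma):=\BB(\wG)\otimes L^2(\G)\,.
$$
The last two are the spaces of square integrable fields of Hilbert--Schmidt operators over $\Gamma$ and $\widehat\Gamma$. As usual, an operator ${\sf id}\otimes T$ or $T\otimes{\sf id}$ acts in one variable, for almost every value of the other.

\medskip
By a {\it phase} we mean a measurable field, over $\Gamma$ or $\widehat\Gamma$, of unitary operators $\kappa$ in the spaces $\Hi_\xi$. Left multiplication by a phase is unitary, because it preserves the Hilbert--Schmidt norm at each point and is undone by $\kappa^*$. We need two such operators, in $\BB(\Gamma)$ and $\BB(\widehat\Gamma)$ respectively:
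\begin{equation}\label{phases}
(Ma)(x,\xi):=\xi(x)^*a(x,\xi)\,,\qquad (N^\tau b)(\xi,x):=\xi(\tau(x))\,b(\xi,x)\,.
\end{equation}
Both factors are measurable. Indeed, the matrix coefficients of $\xi(x)$ are continuous in $x$ and measurable in $\xi$, hence jointly measurable, and $\tau$ is measurable.

\subsection{The Fourier transform}

For $u\in L^1(\G)$ one sets, in the weak sense,
\begin{equation}\label{fourier}
(\F u)(\xi)\equiv\widehat u(\xi):=\int_\G u(x)\,\xi(x)^*\,d\m(x)\,.
\end{equation}
{\it Plancherel's theorem} \cite[18.8]{Di} states that $\F$ maps $L^1(\G)\cap L^2(\G)$ into $\BB(\wG)$ and extends to a unitary operator from $L^2(\G)$ onto $\BB(\wG)$. Hence
$$
\mathfrak F:=\F\otimes\F^{-1}:\BB(\Gamma)\to\BB(\widehat\Gamma)
$$
is unitary. Moreover, writing $\widehat u^{\,*}(\xi):=\widehat u(\xi)^*$, the map $u\mapsto\widehat u^{\,*}$ is antiunitary from $L^2(\G)$ onto $\BB(\wG)$.

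We also use the rule for the transform of a reflected translate. For $y\in\G$ and $u\in L^2(\G)$,
\begin{equation}\label{translate}
\F\big[\,x\mapsto\overline{u(yx^{-1})}\,\big](\xi)=\xi(y)^*\,\widehat u(\xi)^*.
\end{equation}
For integrable $u$ this is the substitution $x=z^{-1}y$ in \eqref{fourier}, which preserves $\m$ by unimodularity. It extends to $L^2(\G)$ by continuity.

%--------------------------------------------------------------------
\section{Quantization by phases}\label{quant}
%--------------------------------------------------------------------

In this section we show that a fixed unitary operator turns elementary tensors into Wigner transforms. The unitarity theorem is then read off.

\subsection{The Weyl system and the Wigner transform}

\begin{Definition}[\cite{MR}]
The {\rm Weyl system} consists of the operators
$$
[W^\tau(\xi,x)\Theta](y):=\xi(\tau(x))\,\xi(y)^*\,\Theta(yx^{-1})\,,\qquad\Theta\in L^2(\G;\Hi_\xi)\,.
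$$
The {\rm Fourier--Wigner transform} of $u,v\in L^2(\G)$ is its partial matrix coefficient between $\overline u$ and $\overline v$, that is,
\begin{equation}\label{fw}
\W^\tau_{u,v}(\xi,x):=\xi(\tau(x))\int_\G v(y)\,\overline{u(yx^{-1})}\,\xi(y)^*\,d\m(y)\,.
\end{equation}
\end{Definition}

\begin{Proposition}\label{tensor}
For all $u,v\in L^2(\G)$ one has $\W^\tau_{u,v}=N^\tau\mathfrak FM(v\otimes\widehat u^{\,*})$. In particular, $\W^\tau_{u,v}\in\BB(\widehat\Gamma)$.
\end{Proposition}

\begin{proof}
By \eqref{translate}, the operator ${\sf id}\otimes\F^{-1}$ sends $M(v\otimes\widehat u^{\,*})$ to the function $(y,x)\mapsto v(y)\overline{u(yx^{-1})}$. This function is integrable in $y$ by the Cauchy--Schwarz inequality, so $\F\otimes{\sf id}$ acts on it by the integral \eqref{fourier}. Applying $N^\tau$ then gives \eqref{fw}.
\end{proof}

The {\it Wigner transform} is defined by $\V^\tau_{u,v}:=\mathfrak F^{-1}\W^\tau_{u,v}$.\footnote{The defining formula in \cite{MR} is printed with $\W^\tau_{v,u}$. The explicit expression following it, and the orthogonality relations there, use the order adopted here.} Thus
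\begin{equation}\label{key}
\V^\tau_{u,v}=U^\tau(v\otimes\widehat u^{\,*})\,,\quad\text{where }U^\tau:=\mathfrak F^{-1}N^\tau\mathfrak FM\text{ is unitary in }\BB(\Gamma)\,.
\end{equation}

\subsection{Pseudo-differential operators}

\begin{Definition}[\cite{MR}]
For $a\in\BB(\Gamma)$, the operator $\Op^\tau(a)$ in $L^2(\G)$ is given by
\begin{equation}\label{op}
\ip{\Op^\tau(a)u}{v}:=\ip{\mathfrak Fa}{\W^\tau_{u,v}}=\ip{a}{\V^\tau_{u,v}}\,,\qquad u,v\in L^2(\G)\,.
\end{equation}
\end{Definition}

By \eqref{key} the right side is a sesquilinear form bounded by $\|a\|\,\|u\|\,\|v\|$, so it determines a bounded operator, depending linearly on $a$.

\begin{Theorem}[{\cite[Th.~3.8]{MR}}]\label{unitary}
Let $\tau:\G\to\G$ be any measurable map.
\begin{enumerate}
\item For all $u,v\in L^2(\G)$ one has $\Op^\tau(\V^\tau_{u,v})=\Lambda_{u,v}$.
\item Every trace-class operator in $L^2(\G)$ can be written as $\sum_n\lambda_n\Op^\tau(\V^\tau_{u_n,v_n})$, with $(u_n)$ and $(v_n)$ orthonormal and $\sum_n|\lambda_n|<\infty$.
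\item The map $\Op^\tau$ is unitary from $\BB(\Gamma)$ onto $\mathbb B^2[L^2(\G)]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. By \eqref{op} and \eqref{key}, for all $u',v'\in L^2(\G)$,
$$
\ip{\Op^\tau(\V^\tau_{u,v})u'}{v'}=\ip{v\otimes\widehat u^{\,*}}{v'\otimes\widehat{u'}^{\,*}}=\ip{v}{v'}\ip{u'}{u}=\ip{\Lambda_{u,v}u'}{v'}\,.
$$

2. Apply 1 to each term of the Schmidt expansion.

\medskip
3. Let $(e_j)$ be an orthonormal basis of $L^2(\G)$. Then $(\widehat{e_j}^{\,*})$ is an orthonormal basis of $\BB(\wG)$, so the vectors $\V^\tau_{e_j,e_k}=U^\tau(e_k\otimes\widehat{e_j}^{\,*})$ form one of $\BB(\Gamma)$. By \eqref{op}, the coordinates of $a$ in this basis are the matrix entries $\ip{\Op^\tau(a)e_j}{e_k}$. Hence the matrix of $\Op^\tau(a)$ has $\ell^2$-norm $\|a\|$, and every square summable matrix arises from some $a$.
\end{proof}

\begin{Remark}
For $\tau(\cdot)=\e$ one has $U^\tau=M$, so \eqref{key} reduces to \eqref{rih}. Then \eqref{op} becomes the Kohn--Nirenberg formula
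$$
[\Op^\e(a)u](x)=\int_{\wG}{\rm Tr}_\xi\big[\xi(x)\,a(x,\xi)\,\widehat u(\xi)\big]\,d\wm(\xi)\,,
$$
which converges absolutely for almost every $x$ whenever $a\in\BB(\Gamma)$ and $u\in L^2(\G)$.
\end{Remark}

\begin{Remark}
Nothing was used about $N^\tau$ except its unitarity. Theorem \ref{unitary} therefore holds, with the same proof, if $\xi(\tau(x))$ is replaced in \eqref{fw} by an arbitrary phase $\kappa(\xi,x)$. In that generality no change of variables like \eqref{shear} is available.
\end{Remark}

%--------------------------------------------------------------------
\section{Covariant families of operators}
%--------------------------------------------------------------------

We turn to symbols whose first variable runs over a dynamical system. After recalling the associated operators, we check that they form a covariant and continuous family and deduce the spectral theorem. This section is independent of Section \ref{quant}.

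\subsection{Symbols over a dynamical system}

Let $\varrho$ be a continuous action of $\G$ on a locally compact Hausdorff space $\Omega$. The group acts on $\A:=\mathcal C_0(\Omega)$ by $\rho_x(f):=f\circ\varrho_{x^{-1}}$. For $\omega\in\Omega$, $f\in\A$ and $z\in\G$, define operators in $L^2(\G)$ by
$$
[r_\omega(f)u](x):=f(\varrho_x(\omega))\,u(x)\,,\quad[L(z)u](x):=u(z^{-1}x)\,,\quad[R(z)u](x):=u(xz)\,.
$$
For $\Phi$ in the Bochner space $L^1(\G;\A)$, put
\begin{equation}\label{sch}
\Sch^\tau_\omega(\Phi):=\int_\G r_\omega[\Phi^\tau(z)]\,L(z)\,d\m(z)\,,\qquad\Phi^\tau(z):=\rho_{\tau(z)}[\Phi(z)]\,.
\end{equation}
The map $\Phi\mapsto\Phi^\tau$ is an isometric bijection of $L^1(\G;\A)$. Pulling back by it the usual convolution and involution of $L^1(\G;\A)$, cf.\ \cite{Wi}, gives a Banach $^*$-algebra of which every $\Sch^\tau_\omega$ is a $^*$-representation. This structure is carried over to the symbols $({\sf id}\otimes\F)\Phi$.

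\begin{Definition}[\cite{MR}]\label{symbols}
The algebra $\mathfrak B^\tau_\Omega$ is the completion of $({\sf id}\otimes\F)[L^1(\G;\A)]$ in the enveloping norm, the supremum of the operator norms in all $^*$-representations. The map $\Op^\tau_\omega$ is the continuous extension to $\mathfrak B^\tau_\Omega$ of $({\sf id}\otimes\F)\Phi\mapsto\Sch^\tau_\omega(\Phi)$.
\end{Definition}

From now on we fix $h\in\mathfrak B^\tau_\Omega$ and write $H_\omega:=\Op^\tau_\omega(h)$. By its definition, the enveloping norm dominates $\sup_\omega\|\Sch^\tau_\omega(\Phi)\|$. So there are $\Phi_n\in L^1(\G;\A)$ with
\begin{equation}\label{approx}
\sup_{\omega\in\Omega}\|H_\omega-\Sch^\tau_\omega(\Phi_n)\|\longrightarrow0\,.
\end{equation}
This is the only consequence of Definition \ref{symbols} that we use.

\begin{Proposition}\label{family}
The family $(H_\omega)_{\omega\in\Omega}$ has the following properties.
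\begin{enumerate}
\item For all $z\in\G$ and $\omega\in\Omega$ one has $R(z)H_\omega R(z)^*=H_{\varrho_z(\omega)}$.
\item For each $u\in L^2(\G)$, the maps $\omega\mapsto H_\omega u$ and $\omega\mapsto H_\omega^*u$ are norm continuous.
\end{enumerate}
\end{Proposition}

\begin{proof}
Both properties pass to finite sums, and to norm limits that are uniform in $\omega$. We have \eqref{approx} and the bound $\|\Sch^\tau_\omega(\Phi)\|\le\|\Phi^\tau\|_{L^1}$, and simple functions are dense in $L^1(\G;\A)$. It is therefore enough to treat $\Phi^\tau(z)=g(z)f$ with $g\in L^1(\G)$ and $f\in\A$, that is,
$$
H_\omega=r_\omega(f)\,C\,,\qquad H_\omega^*=C^*\,r_\omega(\overline f)\,,\qquad C:=\int_\G g(z)L(z)\,d\m(z)\,.
$$

1. The operator $C$ commutes with $R(z)$, while $R(z)r_\omega(f)R(z)^*$ is multiplication by $x\mapsto f(\varrho_{xz}(\omega))$, which is $r_{\varrho_z(\omega)}(f)$.

\medskip
2. Since $C$ does not depend on $\omega$, it suffices to show that $\omega\mapsto r_\omega(f)w$ is continuous for every $f\in\A$ and $w\in L^2(\G)$. As $\|r_\omega(f)\|\le\|f\|_\infty$, we may assume that $w$ vanishes outside a compact set $K$. By joint continuity, $f(\varrho_x(\omega))\to f(\varrho_x(\omega_0))$ uniformly for $x\in K$ when $\omega\to\omega_0$, and the claim follows.
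\end{proof}

\subsection{Spectra and quasi-orbits}

The {\it quasi-orbit} $\Q_\omega$ is the closure of the orbit of $\omega$, and the action is {\it minimal} if $\Q_\omega=\Omega$ for all $\omega$. An invariant probability measure is {\it ergodic} if every invariant Borel set has measure $0$ or $1$. The next result contains \cite[Th.~7.20]{MR}, where $\G$ is also assumed amenable.

\begin{Theorem}\label{spectra}
Let $h\in\mathfrak B^\tau_\Omega$ and $H_\omega=\Op^\tau_\omega(h)$.
\begin{enumerate}
\item If $\omega\in\Q_{\omega'}$, then ${\sf sp}(H_\omega)\subset{\sf sp}(H_{\omega'})$. In particular, the two spectra coincide if $\Q_\omega=\Q_{\omega'}$.
\item If the action is minimal, ${\sf sp}(H_\omega)$ does not depend on $\omega$.
\item Let $\Omega$ be compact and metrizable, and let $\mu$ be an invariant ergodic Borel probability measure with support $S$. Then $\Omega_0:=\{\omega\mid\Q_\omega=S\}$ has measure $1$, so $S$ is a quasi-orbit. The spectrum of $H_\omega$ is constant on $\Omega_0$, hence $\mu$-almost everywhere.
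\end{enumerate}
\end{Theorem}

\begin{proof}
1. Let $c>0$. A bounded operator $T$ has an inverse of norm at most $1/c$ if and only if
\begin{equation}\label{below}
\|Tu\|\ge c\|u\|\quad\text{and}\quad\|T^*u\|\ge c\|u\|\qquad\text{for all }u\,.
\end{equation}
Indeed, the first inequality makes $T$ injective with closed range and bounds its inverse, and the second makes the range dense. The converse holds because $\|(T^*)^{-1}\|=\|T^{-1}\|$.

For $\lambda\in\mathbb C$, let $\Omega_{\lambda,c}$ be the set of those $\omega$ for which $T=H_\omega-\lambda$ satisfies \eqref{below}. By Proposition \ref{family} it is invariant, and it is closed, being an intersection over $u$ of closed sets. If $\lambda\notin{\sf sp}(H_{\omega'})$, then $\omega'\in\Omega_{\lambda,c}$ for some $c>0$. Hence $\omega\in\Q_{\omega'}\subset\Omega_{\lambda,c}$, and so $\lambda\notin{\sf sp}(H_\omega)$.

\medskip
2. All quasi-orbits equal $\Omega$, so 1 applies.

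\medskip
3. The set $S$ is closed and invariant, and $\mu(S)=1$ because $\Omega$ has a countable base. Let $(B_n)$ be the members of such a base that meet $S$. Each set $\varrho_\G(B_n)$ is open, invariant and of positive measure, hence of measure $1$. Now $\Q_\omega=S$ exactly when $\omega\in S$ and the orbit of $\omega$ meets every $B_n$. Therefore
$$
\Omega_0=S\cap\bigcap_n\varrho_\G(B_n)
$$
has measure $1$. The assertion on spectra follows from 1.
\end{proof}

\begin{Remark}
The argument for $\mu(\Omega_0)=1$ is a classical one in ergodic theory. We included it so that the proof does not depend on the lemma quoted at this point in \cite{MR}.
\end{Remark}

\begin{Remark}
Taking $c=\|(H_{\omega'}-\lambda)^{-1}\|^{-1}$ in the proof of 1 gives
$$
\|(H_\omega-\lambda)^{-1}\|\le\|(H_{\omega'}-\lambda)^{-1}\|\,,\qquad\omega\in\Q_{\omega'}\,,\ \ \lambda\notin{\sf sp}(H_{\omega'})\,.
$$
So the pseudospectra also depend only on the quasi-orbit, in agreement with \cite{BLLS,Ma}.
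\end{Remark}

%--------------------------------------------------------------------
\end{document}
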